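\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On before-before and Leggett experiments in a ring:\\
One cycle of no-signalling conditions excludes both determinism and bias}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that hidden variables cannot appreciably bias a suitable quantum outcome, even if each of $n$ stations is screened only from the setting of the next station on a ring, and may depend arbitrarily on all other settings. This extends the Barrett-Kent-Pironio and Colbeck-Renner theorems to situations in which no two stations obey mutual parameter independence. The condition is exact: at a station lying on no such cycle, the outcome of any chosen measurement can be predetermined. A single experiment on a rotating platform is proposed. It refutes deterministic and biased models that pass all two-station tests.
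\end{abstract}

\maketitle

In a note of 2008 \cite{su}, Suarez assigns two tasks to two experiments. The before-before experiment \cite{ss97,szgs} rules out time-ordered nonlocal determinism, and Leggett-type tests \cite{leg,gro,bra} rule out biased local parts. He asks for one experiment doing both, and suggests combining before-before timing with the chained test of Colbeck and Renner \cite{cr08}.

To compare the hypotheses involved, consider $n$ stations with settings $x=(x_1,\dots,x_n)$ and outcomes $a=(a_1,\dots,a_n)$. A \emph{model} consists of a distribution $\rho(\lambda)$, independent of the settings, and distributions $P(a|x,\lambda)$ whose average is the observed $P(a|x)$. I say that station $i$ is \emph{screened} from station $j\neq i$, and write $i\to j$, if
\begin{equation}
P(a_i|x,\lambda)\ \text{ does not depend on } x_j .
\end{equation}
This is what a time-ordered model asserts when $i$ is before $j$. Nothing else is assumed about the model.

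The before-before argument and Gisin's theorem on covariant determinism \cite{gis} use two opposite arrows, $1\to2\to1$. So do Leggett's argument and the chained theorems excluding bias \cite{bkp,cr08,cr11,lee}. Recent two-station results weaken these arrows quantitatively \cite{rl,sw}. The multipartite chained theorem \cite{agca} assumes all no-signalling conditions at the hidden level. Hidden-influence inequalities \cite{ban,sbsg} require one pair of stations to be conditionally local. For the ring $1\to2\to3\to1$, Ref.~\cite{cca} left open whether quantum mechanics conflicts even with determinism.

I prove the following:\\

1) For every $n\ge2$ and $\varepsilon>0$ there is a quantum experiment, with finitely many settings, in which an outcome bit has mean hidden bias at most $\varepsilon$ in every model satisfying
\begin{equation}\label{ring}
1\to2\to\dots\to n\to1 .
\end{equation}

2) Let any set of arrows be given. If a station lies on no directed cycle, then every quantum experiment has a model obeying these arrows in which the outcome of that station, for any one chosen setting, is fixed by $\lambda$.

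\begin{center}
\emph{Regarding 1)}
\end{center}

For $n=2$ the statement is known, with a better rate than the one below \cite{bkp,cr08}. Its proof passes a hidden mean value back and forth between two stations along a chain of settings \cite{pea,bc}. For $n\geq3$ the ring offers no pair on which to do this. I replace the perfect correlation of a pair by an additive conservation law, and the chain by a simplex of settings.\\

\emph{The state.} Fix an integer $m\ge n$ and put
\begin{equation}\label{par}
\theta=1/m,\qquad N=m^3-1,\qquad w=1/m^2 .
\end{equation}
Each station holds a rotor, with angle $q\in[-\pi,\pi]$ (endpoints identified) and integer angular momentum $\ell$. One may think of the orbital angular momentum of a photon. The shared state is
\begin{equation}
|\psi\rangle\propto\sum_{|\ell_2|,\dots,|\ell_n|\le M}
|-\ell_2-\dots-\ell_n,\ \ell_2,\dots,\ell_n\rangle ,
\end{equation}
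a rotor analogue of the continuous-variable GHZ state \cite{vlb}. With $J=2M+1$, its wave function is
\begin{align}
\psi(q)&=\frac1{\sqrt{2\pi}}\prod_{i=2}^n h(q_i-q_1),\\
h(u)&=\frac{\sin(Ju/2)}{\sqrt{2\pi J}\,\sin(u/2)} .\nonumber
\end{align}
It is real, and it is annihilated by the total angular momentum $\hat L=-\mathrm{i}\sum_i\partial/\partial q_i$. Under the density $\psi^2$ each $q_i$ is uniform, and for $i\geq2$ the difference $q_i-q_1$ is independent of $q_1$, with density $h^2$.

Let $s(q)=\mathrm{sign}(q)$. This function jumps at two points of the circle, so
\begin{equation}\label{zeta}
\Pr[s(q_i)\ne s(q_1)]\le\zeta:=\int_{-\pi}^{\pi}\frac{|u|}{\pi}\,h(u)^2\,du .
\end{equation}
Since $h^2\le\min\{J/(2\pi),\,\pi/(2Ju^2)\}$, we have $\zeta\le(1+\ln J)/J$. Choose $M$ so large that $\zeta\le1/(16m^6)$.\\

\emph{The measurements.} Each station has the settings $0,1,\dots,N+1$, and one further setting $*$.

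For a numerical setting $k$, the station applies the phase plate $e^{\mathrm{i}\tau(k)|q|}$, where
\begin{equation}
\tau(k)=\theta\,(k-N/n),
\end{equation}
and then measures $\ell$.

For the setting $*$, it first obtains a bit $b=\pm1$ with the Kraus operators
\begin{equation}
K_+=\cos\chi(q),\qquad K_-=\sin\chi(q),
\end{equation}
and then measures $\ell$. Here $\chi$ is continuous on the circle. It equals $0$ where $s=+1$ and $\pi/2$ where $s=-1$, except on two gaps of width $w$, centred on the jumps of $s$, where it is linear. For a photon, $b$ is the output port of a polarizing beam splitter placed after a polarization rotation by $\chi(q)$. By symmetry $b$ is a fair bit.\\

\emph{The observed quantities.} Let $\Delta_N$ be the set of vectors $\mathbf k=(k_1,\dots,k_n)$ of non-negative integers with sum $N$, and define $\Delta_{N+1}$ likewise. Take $\mathbf k\in\Delta_N\cup\Delta_{N+1}$ and a set $S$ of stations. Let $x(\mathbf k,S)$ be the choice of settings with $x_i=*$ for $i\in S$ and $x_i=k_i$ otherwise. For these settings define
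\begin{equation}
Y_{\mathbf k,S}=\sum_{i=1}^n\ell_i+\sum_{i\in S}\tau(k_i)\,b_i .
\end{equation}
For $i\in S$ the number $k_i$ enters only this formula. It is not a setting of any apparatus.

Three numbers are extracted from the observed statistics:
\begin{align}
E_0&=\max_{\mathbf k}\ \langle|Y_{\mathbf k,\emptyset}|\rangle ,\nonumber\\
E_1&=\max_{\mathbf k,\ S\ne\emptyset}\ \langle|Y_{\mathbf k,S}|\rangle ,\\
d&=\max_{i,j}\ \max_{x:\,x_i=x_j=*}P(b_i\ne b_j|x).\nonumber
\end{align}

\emph{The inequality.} For $x_j=*$, let $\mu_j(x)$ be the mean of $b_j$ under $P(\cdot|x,\lambda)$. It is a function of $\lambda$. Write $\|f\|=\int d\rho(\lambda)\,|f(\lambda)|$. Suppose that the observed $\ell_i$ have finite first moments, as they do for the state above. Then every model satisfying (\ref{ring}) obeys
\begin{equation}\label{ineq}
\|\mu_j(x)\|\le\frac{3E_0}{\theta}
+2^n\left[\frac{(n-1)E_1}{\theta(N+1)}+2nd\right]
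\end{equation}
for every station $j$ and every $x$ with $x_j=*$.

The proof has three steps and does not use quantum mechanics. Station indices are taken modulo $n$. I use repeatedly that the hidden mean of any function $F$ of the outcomes has norm at most the observed $\langle|F|\rangle$.

\emph{Step 1: the bias hardly depends on the settings.} Put $\mu=\mu_1(*,\dots,*)$. I claim that
\begin{equation}\label{step1}
\|\mu_i(x)-\mu\|\le2nd\qquad\text{whenever }x_i=* .
\end{equation}
Let $x'$ be $x$ with the setting of station $i+1$ changed to $*$. Screening gives $\mu_i(x)=\mu_i(x')$. Moreover,
\[
\|\mu_i(x')-\mu_{i+1}(x')\|\le\langle|b_i-b_{i+1}|\rangle\le2d .
\]
Repeat this starting from station $i+1$. After $n-1$ moves all settings equal $*$, and one more comparison leads to station 1. This proves (\ref{step1}).

\emph{Step 2: an exact identity.} Let $R_S(\mathbf k)$ be the hidden mean of $Y_{\mathbf k,S}$ for the settings $x(\mathbf k,S)$. It is a sum of $n$ terms, one for each station. The term of station $i$ is the mean of $\ell_i$ if $i\notin S$, and of $\ell_i+\tau(k_i)b_i$ if $i\in S$.

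By screening, this term is unchanged when $i+1$ is added to or removed from $S$. It therefore cancels in an alternating sum over $S$. Hence, for almost every $\lambda$,
\begin{equation}\label{step2}
\sum_S(-1)^{|S|}R_S(\mathbf k)=0 .
\end{equation}
Such alternating sums over a cube are familiar from number-on-the-forehead communication complexity \cite{bns}.

\emph{Step 3: comparing two layers.} Put $V=|\Delta_N|=\binom{N+n-1}{n-1}$ and
\begin{equation}
D_S=\sum_{\mathbf k\in\Delta_{N+1}}R_S(\mathbf k)-\sum_{\mathbf k\in\Delta_N}R_S(\mathbf k).
\end{equation}
For each $i$, increasing $k_i$ by one maps $\Delta_N$ bijectively onto $\Delta_{N+1}\setminus B_i$, where $B_i$ is the face $k_i=0$ of $\Delta_{N+1}$. This face is small:
\begin{equation}
|B_i|=\binom{N+n-1}{n-2}=\frac{n-1}{N+1}\,V .
\end{equation}
In particular $|\Delta_{N+1}|\le2V$, so
\begin{equation}\label{D0}
\|D_\emptyset\|\le3VE_0 .
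\end{equation}

Now let $S\ne\emptyset$, and pick $i\in S$. Increasing $k_i$ by one leaves the settings unchanged and adds $\theta b_i$ to $Y_{\mathbf k,S}$. Thus
\begin{equation}
D_S=\theta\sum_{\mathbf k\in\Delta_N}\mu_i\big(x(\mathbf k,S)\big)+\sum_{\mathbf k\in B_i}R_S(\mathbf k).
\end{equation}
Together with (\ref{step1}), this gives
\begin{equation}\label{DS}
\|D_S-\theta V\mu\|\le\theta V\left[2nd+\frac{(n-1)E_1}{\theta(N+1)}\right].
\end{equation}

By (\ref{step2}), $\sum_S(-1)^{|S|}D_S=0$. Since $\sum_{S\ne\emptyset}(-1)^{|S|}=-1$, this can be written as
\begin{equation}
\theta V\mu=D_\emptyset+\sum_{S\ne\emptyset}(-1)^{|S|}\,(D_S-\theta V\mu).
\end{equation}
Take norms, insert (\ref{D0}) and (\ref{DS}), and divide by $\theta V$. The sum has $2^n-1$ terms. Passing from $\mu$ to $\mu_j(x)$ costs a further $2nd$ by (\ref{step1}), and (\ref{ineq}) follows.\\

\emph{The quantum values.} Fix $\mathbf k$ and $S$, and write $\tau_i=\tau(k_i)$. Then
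\begin{equation}\label{tau}
\sum_i\tau_i\in\{0,\theta\},\qquad
\sum_i|\tau_i|\le2\theta(N+1)=2m^2 .
\end{equation}
For given bits $b=(b_i)_{i\in S}$, the unnormalized state entering the angular momentum measurements is
\[
\Phi_b=e^{\mathrm{i}\sum_{i\notin S}\tau_i|q_i|}\,K_b\,\psi ,\qquad
K_b=\prod_{i\in S}K_{b_i}(q_i).
\]
This function is Lipschitz on the torus. By Parseval's identity, all $\ell_i$ have finite second moments, and
\[
\langle Y_{\mathbf k,S}^2\rangle=\sum_b\int dq\,
\Big|\Big(\hat L+\sum_{i\in S}\tau_ib_i\Big)\Phi_b\Big|^2 .
\]
For $i\notin S$ define $b_i=s(q_i)$, and put $Z=\sum_{i=1}^n\tau_ib_i$. We have $\hat L\psi=0$ and $d|q|/dq=s(q)$. So the function inside the modulus equals, up to a phase,
\begin{equation}
\Big(ZK_b-\mathrm{i}\sum_{i\in S}\frac{\partial K_b}{\partial q_i}\Big)\psi .
\end{equation}
The first term is real and the second is imaginary. The Kraus operators satisfy
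\[
\sum_\pm K_\pm^2=1,\quad \sum_\pm K_\pm K_\pm'=0,\quad \sum_\pm K_\pm'^2=\chi'^2,
\]
and the mean of $\chi'^2$ over the circle is $\pi/(4w)$. Therefore
\begin{equation}\label{second}
\langle Y_{\mathbf k,S}^2\rangle=\langle Z^2\rangle_Q+|S|\,\frac{\pi}{4w},
\end{equation}
where $Q$ is the probability distribution $K_b(q)^2\psi(q)^2$ of the angles and bits.

Let $\beta=\max_iQ[b_i\ne s(q_1)]$. Write
\[
Z=s(q_1)\sum_i\tau_i+\sum_i\tau_i\,[b_i-s(q_1)].
\]
Minkowski's inequality and (\ref{tau}) give
\begin{equation}\label{Z}
\langle Z^2\rangle_Q^{1/2}\le1/m+4m^2\sqrt\beta .
\end{equation}

If $S=\emptyset$, then $\beta\le\zeta\le1/(16m^6)$, so $\langle Y^2\rangle\le4/m^2$. In this case $Y$ is an \emph{integer}, and therefore $|Y|\le Y^2$. Hence
\begin{equation}\label{E0}
E_0\le4/m^2 .
\end{equation}

If $S\ne\emptyset$, then $b_i$ can differ from $s(q_i)$ only when $q_i$ lies in a gap. So $\beta\le\zeta+w/\pi\le1/(3m^2)$, and the right side of (\ref{Z}) is at most $3m$. By (\ref{second}),
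\begin{equation}\label{E1}
E_1\le m\sqrt{n+9}.
\end{equation}
The observed joint distribution of two bits $b_i,b_j$ does not depend on the other settings, and is their distribution under $Q$. Hence
\begin{equation}\label{dd}
d\le2\beta\le1/m^2 .
\end{equation}

Inserting (\ref{E0})--(\ref{dd}) into (\ref{ineq}) and using $m\ge n$, we obtain
\begin{equation}\label{main}
\int d\rho(\lambda)\,\big|P(+|x,\lambda)-P(-|x,\lambda)\big|\le\frac{C_n}{m}
\end{equation}
for the bit $b_j$ and all $x$ with $x_j=*$. The constant is
\[
C_n=12+2^n\big[2+(n-1)\sqrt{n+9}\,\big],
\]
so that $C_3<84$. Taking $m\geq\max\{n,C_n/\varepsilon\}$ proves 1).

The decisive quantum ingredient is (\ref{E0}). A classical rotor would respond to the extra phase $\theta|q|$ with a small kick $\theta s(q)$ in every run. The quantum rotor can only jump by whole units, and does so with probability of order $\theta^2$. Yet by Steps 1--3 a hidden bias $\mu$ forces a mean kick $\theta\mu$.\\

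\emph{Consequences.} A deterministic model makes the left side of (\ref{main}) equal to one, and is refuted once $m>C_n$. A model with a biased local part is refuted once $C_n/m$ falls below its mean bias. Both conclusions follow from the same data, and the data do not depend on the cyclic order chosen in (\ref{ring}).

In particular, quantum correlations lie outside the ``circle'' class of Ref.~\cite{cca}, whose members have deterministic models obeying (\ref{ring}) with $n=3$. Finitely many outcomes suffice for this. Clipping each $\ell_i$ at a large value is a local operation, and by dominated convergence it changes $E_0$ and $E_1$ arbitrarily little.\\

\emph{Arbitrary Born probabilities.} Consider a measurement in a basis $|v\rangle$ on a state $\sum_v\sqrt{p_v}\,|v\rangle$, with finitely many $p_v\in(0,1)$. Divide the circle into arcs $A_v$ of lengths $2\pi p_v$. The isometry
\[
|v\rangle\mapsto p_v^{-1/2}\,\mathbf 1_{A_v}(q_1)\,\psi
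\]
takes this state to $\psi$. Reading off the arc containing $q_1$ then realizes the given measurement. Give station 1 this reading as an extra setting $\diamond$. As in Ref.~\cite{cr11}, the measurement is here treated as an entangling process.

For each $v$, give every station a copy of the settings above, with these changes:
\begin{itemize}
\item $s$ becomes $\mathbf 1_{A_v}-p_v$;
\item $|q|$ becomes a primitive of $s$, which is periodic because $s$ has mean zero;
\item the gaps are centred on the ends of $A_v$, with $m$ so large that $w<2\pi\min_vp_v$;
\item the values $b=+1,-1$ are renamed $1-p_v,-p_v$.
\end{itemize}
The estimates used only that $s$ has two values, of modulus at most one, and two jumps. They remain valid.

Step 1 may also start from $x_1=\diamond$, with $b_1=\mathbf 1_{A_v}(q_1)-p_v$. The first comparison has mismatch probability at most $\beta\le1/m^2$. Once station $n$ is reached, the arrow $n\to1$ allows $x_1$ to be changed to $*$, and the total is again $n$ comparisons. Hence, for every $v$ and every $x$ with $x_1=\diamond$,
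\begin{equation}
\int d\rho(\lambda)\,\big|P(v|x,\lambda)-p_v\big|\le C_n/m .
\end{equation}
Under (\ref{ring}) alone, hidden variables cannot improve on the Born probabilities of this measurement by more than $C_n/m$.

\begin{center}
\emph{Regarding 2)}
\end{center}

If there is no cycle at all, the arrows fit into one time order, and the chain rule gives a deterministic model \cite{cca,ss26}. The following variant works station by station, whatever cycles exist elsewhere.

Let $P(a|x)$ be any no-signalling distribution with countably many outcomes. Let $j$ lie on no directed cycle, and fix one of its settings, $x_j^0$. Let $F$ be the set of stations that can be reached from $j$ by following one or more arrows. By hypothesis $j\notin F$. Let $U$ be the set of stations outside $F\cup\{j\}$. Every arrow leaving a station of $F\cup\{j\}$ ends in $F$.

Generate the outcomes as follows:
\begin{enumerate}
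\item[(i)] Draw $\lambda$ from $P(a_j|x_j^0)$.
\item[(ii)] Draw $a_U$ from $P(a_U|a_j=\lambda,\,x_U,\,x_j^0)$.
\item[(iii)] If $x_j=x_j^0$, put $a_j=\lambda$. Otherwise draw $a_j$ from $P(a_j|a_U,x_U,x_j)$.
\item[(iv)] Draw $a_F$ from $P(a_F|a_U,a_j,x)$.
\end{enumerate}
These conditional distributions are well defined because $P$ is no-signalling. If $x_j=x_j^0$, the chain rule shows that the model reproduces $P$. Otherwise, averaging (ii) over $\lambda$ gives $P(a_U|x_U)$, and the chain rule applies again.

It remains to check the arrows ending at a given station $l$.

If $l\in F$, steps (i)--(iii) do not use $x_l$. By no-signalling, neither does (iv) once $a_l$ is summed over. So the joint distribution of all outcomes other than $a_l$, given $\lambda$, is independent of $x_l$.

If $l\notin F$, every arrow into $l$ starts in $U\setminus\{l\}$. The distribution in (ii) does not involve the actual setting $x_j$, which settles the case $l=j$. For $l\in U$, its marginal on $U\setminus\{l\}$ is independent of $x_l$ by no-signalling.

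Thus all arrows hold, and $a_j=\lambda$ for the setting $x_j^0$. This proves 2). The model even satisfies the stronger requirement that the stations screened from $l$ be \emph{jointly} independent of $x_l$.

\begin{center}
\emph{Conclusion and proposal for an experiment on a rotating platform}
\end{center}

The two statements give an exact criterion. For a given set of arrows, quantum experiments can certify an arbitrarily small hidden bias, for a fixed measurement at station $j$, \emph{if and only if $j$ lies on a directed cycle}. If it does, run the experiment of 1) on that cycle and leave the other stations idle. If it does not, 2) predetermines the outcome. In particular, no arrow can be dropped from (\ref{ring}). The two-station hypothesis common to the before-before and Leggett arguments is the shortest case of this criterion.

Longer cycles arise naturally in relativity. Consider models that impose $i\to j$ only when the measurement at $i$ precedes the choice at $j$ in the rest frames of \emph{both} devices. This rule is Lorentz invariant and weaker than that of Suarez and Scarani. With two stations it yields at most one arrow. Such models can therefore reproduce deterministically every two-station quantum experiment, including the before-before, Leggett and chained tests, and the combination suggested in Ref.~\cite{su}.

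Now place three stations at angles $\phi_i=2\pi i/3$ on a platform of radius $r$, turning clockwise with rim speed $u$. Let them choose and measure simultaneously in the laboratory frame, and idealize each station's operation as a point event. The three events are spacelike separated. In the rest frame of station $i$,
\begin{equation}
t_j-t_i=\frac{\gamma ur}{c^2}\,\sin(\phi_j-\phi_i),
\end{equation}
with $\gamma=(1-u^2/c^2)^{-1/2}$. So stations $i$ and $i+1$ agree that $i$ comes first, by $\sqrt3\,\gamma ur/(2c^2)$. This is the familiar failure of synchronization around a rotating ring; for three stations on the Earth's equator the margin is about $29$ ns.

No pair is in before-before timing, and yet the rule yields $1\to2\to3\to1$. If the experiment of 1), run with this timing, confirms the quantum predictions, then (\ref{main}) excludes both determinism and biased randomness for the whole class of models. Models with a single preferred frame produce no cycle and remain untouched, as 2) shows they must.\\

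\noindent\emph{Open questions}: The proposal is a thought experiment. It uses $m^3+2$ settings per station and very large angular momenta, and it requires the conservation law to hold with high accuracy. I have not optimized these resources. I also do not know whether (\ref{ring}), for $n\ge3$, can exclude bias with a state of fixed dimension, as the singlet does for $n=2$.

\end{document}
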